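\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A VARIATIONAL PROOF OF THE BRASCAMP-LIEB INEQUALITY IN CLIFFORD ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Brascamp-Lieb inequality of Carlen and Lieb for Clifford algebras by showing that a
certain functional has only one critical point. The proof uses nothing beyond calculus and linear algebra.
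\end{abstract}

\medskip
\leftline{\footnotesize\qquad Mathematics subject classification numbers: 15A45, 15A66, 26D15}
\leftline{\footnotesize\qquad Key Words: trace inequalities, Clifford algebras, Euler-Lagrange equation}

\section{Introduction}

\subsection{The Brascamp-Lieb inequality for Gaussian measure}

Let $V_1,\dots,V_N$ be subspaces of $\R^n$, let $P_j$ be the orthogonal projection onto $V_j$, and let
$\gamma$ be the standard Gaussian measure on $\R^n$. The inequality
$$\int_{\R^n}\exp\Bigl[\sum_{j=1}^N h_j(P_jx)\Bigr]\dd\gamma(x)\le
\prod_{j=1}^N\Bigl(\int_{\R^n}e^{p_jh_j(P_jx)}\dd\gamma(x)\Bigr)^{1/p_j}$$
is valid for all measurable functions $h_j$ exactly when
\begin{equation}\label{cond}
\sum_{j=1}^N\frac1{p_j}P_j\le I_{\R^n}\ .
\end{equation}
This is a form of the geometric case of the Brascamp-Lieb (B-L) inequality; see \cite{BL,BCCT} and
\cite[Section 4]{CL}. When each $V_j$ is all of $\R^n$, it is H\"older's inequality. Carlen and Lieb
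\cite{CL} discovered that the same condition governs the corresponding inequality for anticommuting
variables. Our purpose is to give a short and direct proof of their theorem.

\subsection{The inequality in a Clifford algebra}

It will be useful to have one spare generator. With $\sigma_1$ and $\sigma_3$ the usual Pauli matrices,
define self-adjoint operators on $(\C^2)^{\otimes(n+1)}$ by
$$Q_k=\sigma_3^{\otimes k}\otimes\sigma_1\otimes I^{\otimes(n-k)}\ ,\qquad k=0,1,\dots,n\ .$$
They satisfy $Q_kQ_l+Q_lQ_k=2\delta_{k,l}I$. For $v\in\R^n$ put $Q(v)=\sum_{k=1}^nv_kQ_k$, so that
\begin{equation}\label{car}
Q(u)Q(v)+Q(v)Q(u)=2(u\cdot v)I\ .
\end{equation}
For a subspace $V$ of $\R^n$, the {\em Clifford algebra} $\CC(V)$ is the complex unital algebra
generated by the $Q(v)$ with $v\in V$. We write $\CC$ for $\CC(\R^n)$, and $\tau$ for the normalized
trace. The monomials $Q^\alpha=Q_1^{\alpha_1}\cdots Q_n^{\alpha_n}$, $\alpha\in\{0,1\}^n$, form a
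basis of $\CC$, and $\tau(Q^\alpha)=0$ for $\alpha\ne0$. Thus $(\CC,\tau)$ is the non-commutative
integration space of \cite{CL}, and the trace used there on $\CC(V)$ is the restriction of $\tau$.

\begin{thm}[Carlen and Lieb {\cite[Theorem 1.6]{CL}}]\label{main}
Let $V_1,\dots,V_N$ be subspaces of $\R^n$, and let $1\le p_j<\infty$. The inequality
\begin{equation}\label{bl}
\boxed{\ \tau\Bigl(\exp\Bigl[\sum_{j=1}^NH_j\Bigr]\Bigr)\le\prod_{j=1}^N\bigl(\tau(e^{p_jH_j})\bigr)^{1/p_j}\ }
\end{equation}
holds for every choice of self-adjoint $H_j\in\CC(V_j)$ if and only if (\ref{cond}) is satisfied.
\end{thm}

One may also allow $p_j=\infty$, reading the $j$th factor as $e^{\lambda_{\max}(H_j)}$. Such terms are
removed at once by the bound $H_j\le\lambda_{\max}(H_j)I$.

\subsection{The inequality for tensor products}

There is a companion to Theorem~\ref{main} in \cite{CL}. Given separable Hilbert spaces
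$\h_1,\dots,\h_n$ and $J\subset\{1,\dots,n\}$, write $\K_J=\bigotimes_{i\in J}\h_i$. An operator on
$\K_J$ acts on the full product $\K$ by tensoring with the identity.

\begin{thm}[Carlen and Lieb {\cite[Theorem 1.4]{CL}}]\label{tensor}
Let $J_1,\dots,J_N$ be non-empty subsets of $\{1,\dots,n\}$. Suppose that $i$ lies in $p(i)$ of them,
and that $p=\min_ip(i)\ge1$. If $H_j$ is self-adjoint on $\K_{J_j}$ and $1\le q\le p$, then
\begin{equation}\label{tp}
\boxed{\ \tr_{\K}\exp\Bigl[\sum_{j=1}^NH_j\Bigr]\le\prod_{j=1}^N\bigl(\tr_{\K_{J_j}}e^{qH_j}\bigr)^{1/q}\ }
\end{equation}
For $q>p$, finiteness of the right side does not imply finiteness of the left side.
\end{thm}

The original proof of this theorem is already brief, once strong subadditivity of the entropy
\cite{LR} is granted. For completeness, we derive it in Section~\ref{sec:tensor} from the same
elementary computation that is used for Theorem~\ref{main}. No novelty is claimed for that section,
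and the rest of the paper is independent of it.

\subsection{Earlier work and the method of proof}

The proof of Theorem~\ref{main} in \cite{CL} has three stages. A duality theorem, modeled on
\cite{CC}, converts (\ref{bl}) into an entropy inequality. That inequality is interpolated along the
Clifford-Mehler semigroup, in the spirit of the heat flow method of \cite{CLL}. Finally, the
entropy production is estimated by means of Gross's differential calculus \cite{G} and the
monotonicity of relative entropy \cite{Li,U}. The bosonic analog in \cite{BSW} is also proved by
duality and heat flow. We know of no other published proof in the Clifford case.

Here we need no duality theorem and no semigroup. We maximize a functional of the operators $H_j$
themselves, and find that its Euler-Lagrange equation is
\begin{equation}\label{el}
\ln\rho=\sum_{j=1}^N\frac1{p_j}\ln\bigl[(\rho+\eps I)_{V_j}\bigr]+cI\ ,\qquad c\in\R\ ,
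\end{equation}
where $\rho$ is positive definite and the subscript denotes orthogonal projection onto $\CC(V_j)$.
Comparing $\rho$ with its mirror images shows that every solution is a multiple of $I$. The parameter
$\eps>0$ serves two purposes: it makes the maximum exist, and it makes the comparison strict.

The ingredients have precedents. The comparison of a density with its mirror images, and the use of a
spare generator, come from \cite[Lemma 5.6]{CL}, which builds on \cite{G}; inequality (\ref{step})
below is the counterpart of that lemma. The one matrix inequality that we need is a form of the
monotonicity of relative entropy, and we prove it in a few lines by the argument of Lesniewski and
Ruskai \cite{LeR,Ru}. The strategy of excluding non-constant optimizers through their Euler-Lagrange
equation goes back at least to Rothaus \cite{Ro}. Its closest use is in the work of Caputo, M\"unch
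and Salez \cite{CMS,CS} on classical entropy contraction, where the equation is tested with a Lipschitz
seminorm; \cite{CMS} also regularizes by mixing with the stationary measure. What is new here, as far
as we know, is the direct proof of (\ref{bl}) by way of (\ref{el}).

\section{Two properties of the symmetrized relative entropy}\label{sec:tool}

Equip the $d\times d$ matrices with the inner product $\langle X,Y\rangle=\tau(X^*Y)$, where $\tau$ is the
normalized trace, and let $\B$ be a $*$-subalgebra containing $I$. The {\em marginal} $A_\B$ of a matrix
$A$ is its orthogonal projection onto $\B$. It is the unique element of $\B$ such that
\begin{equation}\label{marg}
\tau(A_\B X)=\tau(AX)\qquad\text{for all } X\in\B\ .
\end{equation}
If $A$ is positive definite, then so is $A_\B$: it is self-adjoint by uniqueness, and one may take
$X$ to be any of its spectral projections. For positive definite $A$ and $B$, define
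$$\Delta(A,B)=\tau\bigl((\ln A-\ln B)(A-B)\bigr)\ .$$

\begin{lm}\label{tool}
Let $A$ and $B$ be positive definite, and let $\eps>0$. Then:

\noindent{\rm (a)} $0\le\Delta(A+\eps I,B+\eps I)\le\Delta(A,B)$, and the second inequality is strict
unless $A=B$.

\noindent{\rm (b)} $\Delta(A_\B,B_\B)\le\Delta(A,B)$.
\end{lm}

\pf Let $A=\sum_aaE_a$ and $B=\sum_bbF_b$ be the spectral decompositions. The matrices $E_aF_b$ are
mutually orthogonal, and $f(A)-f(B)=\sum_{a,b}(f(a)-f(b))E_aF_b$ for any function $f$. Since
$\ln a-\ln b=\int_0^1\frac{a-b}{ta+(1-t)b}\dd t$, we obtain
\begin{equation}\label{rep}
\Delta(A,B)=\int_0^1m_t(A,B)\,\dd t\ ,\qquad
m_t(A,B)=\sum_{a,b}\frac{(a-b)^2}{ta+(1-t)b}\,\langle E_aF_b,E_aF_b\rangle\ .
\end{equation}
Adding $\eps I$ to both $A$ and $B$ adds $\eps$ to each denominator and changes nothing else. Moreover,
some term is non-zero unless $A=B$. This proves (a).

The map $T(Y)=tAY+(1-t)YB$ is positive definite for our inner product, and it multiplies $E_aF_b$ by
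$ta+(1-t)b$. Hence $m_t(A,B)=\langle A-B,T^{-1}(A-B)\rangle$, and completing the square gives
\begin{equation}\label{var}
m_t(A,B)=\max_Y\Bigl\{2\operatorname{Re}\tau\bigl((A-B)Y\bigr)-t\,\tau(AYY^*)-(1-t)\,\tau(BY^*Y)\Bigr\}\ .
\end{equation}
The maximizer $T^{-1}(A-B)$ is a linear combination of the $E_aF_b$. Thus for the pair $(A_\B,B_\B)$,
the maximum is attained at some $Y\in\B$. By (\ref{marg}), for this $Y$ the expression in braces has
the same value for $(A,B)$ as for $(A_\B,B_\B)$. Therefore
\begin{equation}\label{mono}
m_t(A_\B,B_\B)\le m_t(A,B)\ ,
\end{equation}
and (b) follows on integrating in $t$. \done

\section{Proof of the B-L inequality in Clifford algebras}

Throughout this section $c_j=1/p_j$ and $d=2^{n+1}$, and $A_V$ denotes the marginal of $A$ on $\CC(V)$.
The easy half of Theorem~\ref{main} comes first.

\begin{lm}\label{nec}
If (\ref{bl}) holds for all self-adjoint $H_j\in\CC(V_j)$, then (\ref{cond}) is satisfied.
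\end{lm}

\pf Let $v$ be a unit eigenvector of $\sum_jc_jP_j$, with eigenvalue $\lambda$, and take
$H_j=sc_jQ(P_jv)$ with $s$ real. By (\ref{car}), $\tau(e^{Q(w)})=\cosh|w|$, so (\ref{bl}) reads
$$\ln\cosh(s\lambda)\le\sum_{j=1}^Nc_j\ln\cosh(s|P_jv|)\ .$$
The terms of order $s^2$ give $\lambda^2\le\sum_jc_j|P_jv|^2=\lambda$, and so $\lambda\le1$. \done

\subsection{About reflections}

For $u\in\R^n$, let $W_u=\sqrt{-1}\,Q_0Q(u)$, which is linear in $u$. If $|u|=1$, then $W_u$ is
self-adjoint and unitary, and we define the {\em mirror image} of $X\in\CC$ to be $X^u=W_uXW_u$. By
(\ref{car}),
$$Q(v)^u=-Q(u)Q(v)Q(u)=Q\bigl(v-2(u\cdot v)u\bigr)\ .$$
Thus $X\mapsto X^u$ is an involutive, trace preserving $*$-automorphism of $\CC$. We need three facts
about it.

\begin{itemize}
\item[(R1)] If $u\perp V$, it fixes every element of $\CC(V)$. If $u\in V$, it maps $\CC(V)$ onto
itself, and therefore, being unitary for $\langle\cdot,\cdot\rangle$, it commutes with $A\mapsto A_V$.

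\item[(R2)] For the standard basis vectors, $(Q^\alpha)^{e_k}=(-1)^{\alpha_k}Q^\alpha$. Hence if
$X^{e_k}=X$ for $k=1,\dots,n$, then $X$ is a multiple of $I$.

\item[(R3)] For self-adjoint $X,Y\in\CC$, there is a unique real symmetric $n\times n$ matrix $M$ with
$$u\cdot Mu=\tau\bigl((X-X^u)(Y-Y^u)\bigr)\qquad\text{for all unit vectors } u\ .$$
Indeed, the right side is real, and since $[W_u,X]=W_u(X-X^u)$, it equals
$\langle[W_u,X],[W_u,Y]\rangle$, which is a quadratic form in $u$.
\end{itemize}

\begin{lm}\label{rigid}
Assume (\ref{cond}), and let $\eps>0$. Every positive definite $\rho\in\CC$ that solves (\ref{el}) is a
multiple of $I$.
\end{lm}

\pf Put $A=\rho+\eps I$ and $K_j=\ln(A_{V_j})$. By (R3), there are real symmetric matrices $M$, $L$ and
$L_j$ such that, for unit vectors $u$,
$$u\cdot Mu=\Delta(\rho,\rho^u)\ ,\qquad u\cdot Lu=\Delta(A,A^u)\ ,\qquad
u\cdot L_ju=\tau\bigl((K_j-K_j^u)(A-A^u)\bigr)\ .$$
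Since $A-A^u=\rho-\rho^u$, equation (\ref{el}) gives $M=\sum_jc_jL_j$.

We now use (R1). If $u\perp V_j$, then $u\cdot L_ju=0$. If $u\in V_j$, then $K_j-K_j^u\in\CC(V_j)$, so
by (\ref{marg}) and Lemma~\ref{tool}(b),
$$u\cdot L_ju=\Delta\bigl(A_{V_j},(A^u)_{V_j}\bigr)\le\Delta(A,A^u)=u\cdot Lu\ .$$
Summing over orthonormal bases of $V_j$ and $V_j^\perp$ yields
\begin{equation}\label{step}
\tr L_j\le\tr(P_jL)\ .
\end{equation}
By Lemma~\ref{tool}(a), $L\ge0$, and so (\ref{cond}) gives
$$\tr M=\sum_{j=1}^Nc_j\tr L_j\le\tr\Bigl(\sum_{j=1}^Nc_jP_jL\Bigr)\le\tr L\ .$$
On the other hand, Lemma~\ref{tool}(a) also says that $e_k\cdot Le_k\le e_k\cdot Me_k$, with strict
inequality unless $\rho^{e_k}=\rho$. Hence $\rho^{e_k}=\rho$ for every $k$, and (R2) applies. \done

\subsection{Proof of sufficiency}

\begin{lm}\label{suf}
If (\ref{cond}) is satisfied, then (\ref{bl}) holds for all self-adjoint $H_j\in\CC(V_j)$.
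\end{lm}

\pf Fix $\eps>0$. For self-adjoint $K_j\in\CC(V_j)$, define
$$F_\eps(K_1,\dots,K_N)=\ln\tau\Bigl(\exp\Bigl[\sum_{j=1}^Nc_jK_j\Bigr]\Bigr)
-\sum_{j=1}^Nc_j\,\tau\bigl(e^{K_j}-\eps K_j\bigr)\ .$$
The first term is at most $\sum_jc_j\lambda_{\max}(K_j)$. Hence $F_\eps\le\sum_jc_j\tau(g(K_j))$, where
$$g(x)=d\max\{x,0\}+\eps x-e^x\ .$$
This function is bounded above and tends to $-\infty$ as $x\to\pm\infty$. It follows that
$F_\eps\to-\infty$ as $\max_j\Vert K_j\Vert\to\infty$, and so $F_\eps$ attains its maximum.

At a maximizer, let $\rho$ be $\exp[\sum_jc_jK_j]$, normalized so that $\tau(\rho)=1$. The derivative of
$K\mapsto\tau(e^K)$ in the direction $X$ is $\tau(e^KX)$. Thus, varying $K_j$, we find that
$$\tau(\rho X)=\tau\bigl((e^{K_j}-\eps I)X\bigr)$$
for all self-adjoint $X\in\CC(V_j)$, and by linearity for all $X\in\CC(V_j)$. In other words,
$e^{K_j}=(\rho+\eps I)_{V_j}$, and so $\rho$ solves (\ref{el}). By Lemma~\ref{rigid}, $\rho=I$, and then
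$e^{K_j}=(1+\eps)I$ for each $j$. Consequently,
$$\max F_\eps=(1+\eps)\bigl(\ln(1+\eps)-1\bigr)\sum_{j=1}^Nc_j\ .$$
Now hold any $K_1,\dots,K_N$ fixed, and let $\eps\to0$ in $F_\eps\le\max F_\eps$. This gives
$$\ln\tau\Bigl(\exp\Bigl[\sum_{j=1}^Nc_jK_j\Bigr]\Bigr)\le\sum_{j=1}^Nc_j\bigl(\tau(e^{K_j})-1\bigr)\ .$$
For $K_j=p_jH_j-\ln\tau(e^{p_jH_j})I$, the right side vanishes, and we have (\ref{bl}). \done

\noindent{\bf Proof of Theorem~\ref{main}:} Combine Lemmas~\ref{nec} and \ref{suf}. \done

\subsection{Generalized subadditivity of the entropy}

The entropy inequality \cite[Theorem 5.1]{CL}, from which Theorem~\ref{main} was originally deduced, is
now a consequence. For positive definite $A$ and $B$, let $D(A,B)=\tau(A\ln A-A\ln B-A+B)$. In the
notation of Section~\ref{sec:tool},
$\tau(f_1(A)f_2(B))=\sum_{a,b}f_1(a)f_2(b)\langle E_aF_b,E_aF_b\rangle$. Taylor's formula for $x\ln x$,
expanded about $b$ and evaluated at $a$, therefore gives
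\begin{equation}\label{relent}
D(A,B)=\int_0^1(1-t)\,m_t(A,B)\,\dd t\ge0\ .
\end{equation}

\begin{cor}
Let $S(\rho)=-\tau(\rho\ln\rho)$. Then $\sum_jc_jS(\rho_{V_j})\ge S(\rho)$ for all $\rho\in\CC$ with
$\rho\ge0$ and $\tau(\rho)=1$ if and only if (\ref{cond}) is satisfied.
\end{cor}

\pf For necessity, take $\rho=I+sQ(v)$ with $s$ small, as in \cite{CL}. Then $\rho_{V_j}=I+sQ(P_jv)$ and
$S(\rho)=-s^2|v|^2/2+O(s^4)$, and the terms of order $s^2$ give (\ref{cond}).

For sufficiency, we may assume by continuity that $\rho$ is positive definite. Let
$\sigma=\exp[\sum_jc_j\ln\rho_{V_j}]$. By (\ref{bl}), $\tau(\sigma)\le1$, and so
$$\sum_{j=1}^Nc_jS(\rho_{V_j})-S(\rho)=D(\rho,\sigma)+1-\tau(\sigma)\ge0\ .$$
\done

\section{Proof of the B-L inequality for tensor products}\label{sec:tensor}

For a density matrix $\rho$ on $\K$, let $\rho_J$ be its partial trace on $\K_J$, and write
$S(J)=-\tr(\rho_J\ln\rho_J)\ge0$, with $S(\emptyset)=0$. Let $[i]=\{1,\dots,i\}$. The next lemma is
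\cite[Theorem 3.1]{CL}. We use the familiar chain rule argument for inequalities of Shearer type.

\begin{lm}\label{shearer}
In the setting of Theorem~\ref{tensor}, $\sum_{j=1}^NS(J_j)\ge pS([n])$.
\end{lm}

\pf Suppose first that $\K$ is finite dimensional. By continuity we may take $\rho$ positive definite.
By (\ref{mono}) and (\ref{relent}), $D(A_\B,B_\B)\le D(A,B)$. Given $i\in J$, apply this on $\K_{[i]}$
with $A=\rho_{[i]}$ and $B=\rho_{[i-1]}\otimes I/\dim\h_i$, and with $\B$ the algebra of operators on
$\K_{J\cap[i]}$. The result is strong subadditivity \cite{LR}, in the form
$$S(J\cap[i])-S(J\cap[i-1])\ge S([i])-S([i-1])\ .$$
Label the factors so that $p(1)\ge\dots\ge p(n)=p$. Taking $J=J_j$ and summing over $i\in J_j$ and over
$j$, we obtain
\begin{align*}
\sum_{j=1}^NS(J_j)&\ge\sum_{i=1}^np(i)\bigl(S([i])-S([i-1])\bigr)\\
&=pS([n])+\sum_{i=1}^{n-1}\bigl(p(i)-p(i+1)\bigr)S([i])\ge pS([n])\ .
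\end{align*}

In general, let $\Pi_J=\bigotimes_{i\in J}\Pi_i$ and $\Pi=\Pi_{[n]}$, where the $\Pi_i$ are finite rank
projections increasing to the identity on $\h_i$. Then $(\Pi\rho\Pi)_J\le\Pi_J\rho_J\Pi_J$, and
$(\Pi\rho\Pi)_J\to\rho_J$ in trace norm. So the $k$th largest eigenvalue of $(\Pi\rho\Pi)_J$ is at most
that of $\rho_J$, and converges to it. Since $-x\ln x$ is increasing near $0$, the entropies converge to
$S(J)$, by dominated convergence if $S(J)<\infty$ and by Fatou's lemma otherwise. It remains to apply
the finite dimensional case to $\Pi\rho\Pi/\tr(\Pi\rho)$ and pass to the limit. \done

\noindent{\bf Proof of Theorem~\ref{tensor}:} The Schatten norms decrease with the exponent, so it is
enough to prove (\ref{tp}) for $q=p$, with the right side finite. Each $H_j$ is then bounded above. We
understand $H=\sum_jH_j$ as a sum of quadratic forms, with $e^H=0$ on the orthogonal complement of the
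common form domain. By the min-max principle, $\tr e^H$ is the supremum of
$Z=\sum_ke^{\langle\psi_k,H\psi_k\rangle}$ over finite orthonormal families $\{\psi_k\}$ in that domain.

Given such a family, let $\rho$ have eigenvectors $\psi_k$ and eigenvalues
$e^{\langle\psi_k,H\psi_k\rangle}/Z$. Each $\tr(\rho_{J_j}H_j)$ is finite, and by Lemma~\ref{shearer},
$$\ln Z=S([n])+\sum_{j=1}^N\tr(\rho_{J_j}H_j)\le
\frac1p\sum_{j=1}^N\bigl(S(J_j)+p\tr(\rho_{J_j}H_j)\bigr)\ .$$
Let $r_k$ be the non-zero eigenvalues of $\rho_{J_j}$, with orthonormal eigenvectors $\chi_k$. By two
applications of Jensen's inequality, the $j$th summand on the right is
$$\sum_kr_k\bigl(p\langle\chi_k,H_j\chi_k\rangle-\ln r_k\bigr)\le
\ln\sum_ke^{p\langle\chi_k,H_j\chi_k\rangle}\le\ln\tr e^{pH_j}\ .$$
This proves (\ref{tp}).

Finally, let $q>p$, and choose $i$ with $p(i)=p$. Take $\h_i=\ell^2(\mathbb{N})$ and all other factors
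equal to $\C$. Let $H_j$ be diagonal with entries $-p^{-1}\ln k$, $k\ge1$, if $i\in J_j$, and let
$H_j=0$ otherwise. The left side of (\ref{tp}) is $\sum_kk^{-1}=\infty$, while the right side is
$(\sum_kk^{-q/p})^{p/q}<\infty$. \done

\begin{thebibliography}{99}
\footnotesize

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao: \textit{The Brascamp-Lieb inequalities:
finiteness, structure and extremals}, Geom. Funct. Anal. {\bf 17}, 2008, pp. 1343--1415.

\bibitem{BSW} M.~Berta, D.~Sutter and M.~Walter: \textit{Quantum Brascamp-Lieb dualities},
Comm. Math. Phys. {\bf 401}, 2023; arXiv:1909.02383.

\bibitem{BL} H.J.~Brascamp and E.H.~Lieb: \textit{Best constants in Young's inequality, its converse, and
its generalization to more than three functions}, Adv. in Math. {\bf 20}, 1976, pp. 151--173.

\bibitem{CMS} P.~Caputo, F.~M\"unch and J.~Salez: \textit{Entropy and curvature: beyond the Peres-Tetali
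conjecture}, arXiv:2401.17148.

\bibitem{CS} P.~Caputo and J.~Salez: \textit{Entropy factorization via curvature}, arXiv:2407.13457.

\bibitem{CC} E.A.~Carlen and D.~Cordero-Erausquin: \textit{Subadditivity of the entropy and its relation
to Brascamp-Lieb type inequalities}, Geom. Funct. Anal. {\bf 19}, 2009, pp. 373--405.

\bibitem{CL} E.A.~Carlen and E.H.~Lieb: \textit{Brascamp-Lieb inequalities for non-commutative
integration}, Doc. Math. {\bf 13}, 2008, pp. 553--584. Numbering follows the version of August 4, 2008,
arXiv:0808.1060.

\bibitem{CLL} E.A.~Carlen, E.H.~Lieb and M.~Loss: \textit{A sharp analog of Young's inequality on $S^N$
and related entropy inequalities}, J. Geom. Anal. {\bf 14}, 2004, pp. 487--520.

\bibitem{G} L.~Gross: \textit{Hypercontractivity and logarithmic Sobolev inequalities for the
Clifford-Dirichlet form}, Duke Math. J. {\bf 42}, 1975, pp. 383--396.

\bibitem{LeR} A.~Lesniewski and M.B.~Ruskai: \textit{Monotone Riemannian metrics and relative entropy on
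non-commutative probability spaces}, J. Math. Phys. {\bf 40}, 1999, pp. 5702--5724.

\bibitem{LR} E.H.~Lieb and M.B.~Ruskai: \textit{Proof of the strong subadditivity of quantum-mechanical
entropy}, J. Math. Phys. {\bf 14}, 1973, pp. 1938--1941.

\bibitem{Li} G.~Lindblad: \textit{Expectations and entropy inequalities for finite quantum systems},
Comm. Math. Phys. {\bf 39}, 1974, pp. 111--119.

\bibitem{Ro} O.S.~Rothaus: \textit{Diffusion on compact Riemannian manifolds and logarithmic Sobolev
inequalities}, J. Funct. Anal. {\bf 42}, 1981, pp. 102--109.

\bibitem{Ru} M.B.~Ruskai: \textit{Another short and elementary proof of strong subadditivity of quantum
entropy}, Rep. Math. Phys. {\bf 60}, 2007, pp. 1--12.

\bibitem{U} A.~Uhlmann: \textit{Relative entropy and the Wigner-Yanase-Dyson-Lieb concavity in an
interpolation theory}, Comm. Math. Phys. {\bf 54}, 1977, pp. 21--32.

\end{thebibliography}
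\end{document}
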